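\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[top=30mm,left=25mm,right=25mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Lemma~\ref{lem:pivots}}
\DeclareMathOperator{\wid}{width}

\begin{document}
\title{\Large\textbf{A SHARP LOWER BOUND FOR THE WIDTH RAMSEY NUMBERS OF POSETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(w)$ be the least integer with the following property: for every finite poset $\mathcal P$ of width at most $w$ there is a finite poset $\mathcal Q$ of width at most $f(w)$ such that every blue/red colouring of the points of $\mathcal Q$ contains a monochromatic induced copy of $\mathcal P$.

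Kierstead and Trotter asked for the value of $f(w)$ in 1987, and proved that $2w\leq f(w)\leq w^2$ for $w\geq2$. Their upper bound comes from simply substituting $\mathcal P$ into itself. Is there always a more economical choice of $\mathcal Q$?

We show that there is not: $f(w)=w^2$ for every $w$. More generally, for $k$ colours and posets of widths $w_1,\dots,w_k$, the answer is exactly $w_1\cdots w_k$. The proof uses layered colourings of an arbitrary poset, which loosely resemble those that Ivan and Wessels used in the hypercube.
\end{abstract}

\section{Introduction}

Given finite posets $\mathcal P_1,\dots,\mathcal P_k$, where $k\geq2$, we say that a finite poset $\mathcal Q$ is a \textit{host} for them if, however the points of $\mathcal Q$ are coloured with $1,\dots,k$, for some $i$ there is an induced copy of $\mathcal P_i$ in colour $i$. We denote by $f(w_1,\dots,w_k)$ the least integer $W$ such that any posets of widths at most $w_1,\dots,w_k$ have a host of width at most $W$. We refer to these as the \textit{width Ramsey numbers}, and we write $f(w)$ for the diagonal case $f(w,w)$.

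Ramsey properties of posets were studied by Ne\v{s}et\v{r}il and R\"odl \cite{NR}. In 1987 Kierstead and Trotter \cite{KT} raised the quantitative question: how large must a host be, when posets are measured by one of the usual parameters? For posets of height $h$ the answer is $2h-1$, and for the number of points it is quadratic. For width they proved that, for $w\geq2$,
$$2w\leq f(w)\leq w^2.$$
This gives $f(2)=4$, but it leaves even the order of growth of $f$ undecided. We are not aware of any later improvement to either bound.

The difficulty with lower bounds is easy to describe. By Dilworth's theorem, a poset of width $2w-2$ splits into two posets of width $w-1$. This shows that $f(w)\geq2w-1$, and nothing more can be gained by keeping the colour classes narrow. To go further, one must allow wide colour classes and still keep one particular poset out of both, knowing nothing about $\mathcal Q$ except its width.

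A similar gap has received much attention when the host is required to be a hypercube. Write $R(Q_n,Q_n)$ for the least $N$ such that $Q_N$ is a host for two copies of $Q_n$. Axenovich and Walzer \cite{AW} showed that $2n\leq R(Q_n,Q_n)\leq n^2+2n$, the upper bound being again a substitution, and Axenovich and Winter \cite{AWi} reduced this to $n^2-(1-o(1))n\log_2 n$. The lower bound was raised to $2.02n$ by Winter \cite{W}, to $2.7n-O(1)$ by Ivan and Wessels \cite{IW}, and recently to $\Omega((n/\log n)^{3/2})$ by Gajdzica, Hodor and Micek \cite{GHM}.

For the hypercube, then, substitution is not quite optimal. We prove that for width it is exactly optimal, for any number of colours.

\begin{theorem}\label{thm:main}
For every $k\geq2$ and all positive integers $w_1,\dots,w_k$,
$$f(w_1,\dots,w_k)=w_1\cdots w_k.$$
In particular, $f(w)=w^2$ for every $w$.
\end{theorem}

The posets that give the lower bound are explicit and have dimension at most two, so the theorem also has a consequence for permutations (Corollary~\ref{cor:perm}).

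We now fix some terminology. All posets are finite and all copies are induced. For a set $A$ of points, $\wid(A)$ is the size of a largest antichain in $A$. We write $A<B$ if every point of $A$ is below every point of $B$, and we call disjoint sets $A_1<A_2<\dots<A_r$ a \textit{stack}. A set $A$ is a \textit{down-set} if $x\leq y\in A$ implies $x\in A$. It is \textit{convex} if $x\leq y\leq z$ and $x,z\in A$ imply $y\in A$.

Our strategy loosely resembles that of Ivan and Wessels \cite{IW}, who in turn built on Winter \cite{W}. They divide the hypercube into many layers, group the layers, and modify the colouring in each group above one family of \textit{pivots} and below another. The modification forces a monochromatic copy to skip levels, until it runs out of room. Our argument also has layers and pivots, but differs in three ways. First, an arbitrary poset has no levels, so we measure the level of a point by the widths of the parts of its layer that lie below and above it. Second, our pivots are deterministic and bounded in number. Third, the regions that they cut out are coloured recursively. The recursion is what turns a sum into a product: in a suitable group of layers, a blue copy has to pay $b$ levels for each unit of its own width, where $b$ is the width of the forbidden red poset.

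The layers themselves are a form of breadth-first layering of the incomparability graph. Layering a graph in this way, and passing to the neighbourhood of a vertex in order to lower the clique number, are familiar devices from the study of $\chi$-bounded classes, initiated by Gy\'arf\'as \cite{Gy}.

In Section 2 we define the posets to be avoided and settle the case of two colours, assuming a partition lemma (Lemma~\ref{lem:pivots}). In Section 3 we construct the layers and pivots and prove that lemma. Section 4 contains the proof of Theorem~\ref{thm:main}, and in Section 5 we discuss what the method leaves open.

\section{A lower bound of $w^2$ for two colours}

This section is devoted to the following case of Theorem~\ref{thm:main}, which already answers the question of Kierstead and Trotter.

\begin{theorem}\label{thm:two}
For all positive integers $a$ and $b$ we have $f(a,b)=ab$.
\end{theorem}

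The upper bound is the substitution argument of \cite{KT}. We recall it for any number of colours.

\begin{lemma}[Kierstead--Trotter \cite{KT}]\label{lem:upper}
We have $f(w_1,\dots,w_k)\leq w_1\cdots w_k$.
\end{lemma}
\begin{proof}
Let $\mathcal P_i$ have width at most $w_i$ for each $i$. If $k=2$, let $\mathcal R=\mathcal P_2$. Otherwise, by induction, let $\mathcal R$ be a host for $\mathcal P_2,\dots,\mathcal P_k$ of width at most $w_2\cdots w_k$. Form $\mathcal Q$ by replacing each point of $\mathcal P_1$ with a copy of $\mathcal R$, where points in different copies are related in the same way as the points they replace. An antichain of $\mathcal Q$ meets at most $w_1$ of the copies, so $\mathcal Q$ has width at most $w_1\cdots w_k$.

Now colour $\mathcal Q$. If every copy of $\mathcal R$ has a point of colour 1, then one such point from each copy gives $\mathcal P_1$ in colour 1. Otherwise some copy of $\mathcal R$ uses only the colours $2,\dots,k$, and so contains some $\mathcal P_i$ in colour $i$.
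\end{proof}

For the lower bound we define posets $\mathcal F(a,\ell)$ for $a\geq1$ and $\ell\geq2$. Let $\mathcal F(1,\ell)$ be a single point. For $a\geq2$, the poset $\mathcal F(a,\ell)$ consists of points $x_1,\dots,x_\ell$ and \textit{blocks} $B_1,\dots,B_{\ell-1}$, each block being a stack of $\ell$ copies of $\mathcal F(a-1,\ell)$. We list these as
$$x_1,\ B_1,\ x_2,\ B_2,\ \dots,\ B_{\ell-1},\ x_\ell.$$
Points in consecutive terms of the list are incomparable, and each term lies entirely below every term that comes at least two places later. Thus $x_j<x_{j+1}$, and both of these points are incomparable to every point of $B_j$. The case $\ell=4$ is drawn below.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \j in {1,2,3,4}{\node[circle,fill,inner sep=1.6pt,label=left:$x_{\j}$] (x\j) at (0,1.3*\j) {};}
\foreach \j in {1,2,3}{\node[draw,rounded corners] (B\j) at (2.8,1.3*\j+0.65) {$B_{\j}$};}
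\draw (x1)--(x2)--(x3)--(x4);
\draw (B1)--(B2)--(B3);
\draw (x1)--(B2) (x2)--(B3) (B1)--(x3) (B2)--(x4);
\end{tikzpicture}
\end{center}
An antichain lies within two consecutive terms, one of which is a single point. By induction it follows that $\mathcal F(a,\ell)$ has width exactly $a$. It also follows by induction that $\mathcal F(a,\ell)$ contains $\mathcal F(a',\ell')$ whenever $a'\leq a$ and $2\leq\ell'\leq\ell$. We use this monotonicity freely.

The first useful feature of these posets is that they cannot be broken up by a bounded number of convex sets.

\begin{lemma}\label{lem:convex}
Let $a,\ell\geq2$, let $t\geq1$ and let $m=(2t+1)\ell$. Consider a copy of $\mathcal F(a,m)$ in a poset $\mathcal Q$.
\begin{enumerate}
\item If the copy is covered by at most $t$ convex subsets of $\mathcal Q$, then its intersection with one of them contains $\mathcal F(a,\ell)$.
\item If one of its blocks is covered by at most $t$ convex subsets of $\mathcal Q$, then the intersection of that block with one of them contains $\mathcal F(a-1,\ell)$.
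\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a stack $A_0<A_1<\dots<A_{2t}$ of non-empty sets is covered by at most $t$ convex sets. Pick one point from each of $A_0,A_2,\dots,A_{2t}$. Two of these $t+1$ points lie in the same convex set, and that set then contains the whole of some $A_r$ lying between them.

For part 1, let $A_r$ consist of the points $x_{r\ell+1},\dots,x_{(r+1)\ell}$ together with the blocks between them in the list, for $0\leq r\leq2t$. Each $A_r$ contains $\mathcal F(a,\ell)$. These sets form a stack, because a block is left out between each one and the next. For part 2, a block is by definition a stack of $m\geq2t+1$ copies of $\mathcal F(a-1,m)$, and each of these contains $\mathcal F(a-1,\ell)$.
\end{proof}

The pivots enter through the next lemma, whose proof we postpone to Section 3.

\begin{lemma}\label{lem:pivots}
Let $W\geq2$ and let $\mathcal Q$ be a poset of width at most $W$. Then $\mathcal Q$ can be partitioned into layers $L_1,L_2,\dots$, and each layer into at most $W^3$ non-empty pieces, with the following properties:
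\begin{enumerate}
\item Let $x\in L_r$ and $y\in L_s$. If $x\leq y$ then $r\leq s$, and if $x$ and $y$ are incomparable then $|r-s|\leq1$.
\item Every piece is convex in $\mathcal Q$ and has width at most $W-1$.
\item If $Z$ and $Z'$ are pieces in different layers, and some point of $Z$ is incomparable to some point of $Z'$, then $\wid(Z)+\wid(Z')\leq W$.
\end{enumerate}
\end{lemma}

When there are $k$ colours, we group the layers in fours and assign the colours to the groups cyclically. More precisely, the $r^{\text{th}}$ \textit{band} consists of those of the layers $L_{4r-3},\dots,L_{4r}$ that exist, and we say that it \textit{opposes} the colour $i$ for which $i\equiv r\pmod k$.

The following lemma is the skipping argument. Its condition (b) says that, in the bands that oppose a colour, each unit of width in that colour costs $b$ units of width in $\mathcal Q$.

\begin{lemma}\label{lem:skip}
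Let $W,k,\ell,a\geq2$ and $b\geq1$ be integers with $ab>W$. Put $t=(4k+2)W^3$ and $m=(2t+1)\ell$. Let $\mathcal Q$ be a poset of width at most $W$, partitioned as in Lemma~\ref{lem:pivots} and coloured with $1,\dots,k$. Suppose that the colour $i$ satisfies the following:
\begin{enumerate}
\item[(a)] No piece contains a copy of $\mathcal F(a,\ell)$ in colour $i$.
\item[(b)] For every $j\geq1$, in the bands that oppose $i$, no piece of width less than $jb$ contains a copy of $\mathcal F(j,\ell)$ in colour $i$.
\end{enumerate}
Then $\mathcal Q$ contains no copy of $\mathcal F(a,m)$ in colour $i$.
\end{lemma}
\begin{proof}
Suppose that there is such a copy, with points $x_1,\dots,x_m$ and blocks $B_1,\dots,B_{m-1}$. Let $s_j$ be the index of the layer containing $x_j$. By part 1 of Lemma~\ref{lem:pivots} we have $s_1\leq s_2\leq\dots\leq s_m$. Moreover, every point of $B_j$ is incomparable to both $x_j$ and $x_{j+1}$, so
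\begin{equation}\label{eq:block}
B_j\subseteq\bigcup\{L_s:\ s_{j+1}-1\leq s\leq s_j+1\}.
\end{equation}
Since $B_j$ is non-empty, this gives $s_{j+1}\leq s_j+2$.

Suppose first that $s_m-s_1<4k$. By \eqref{eq:block}, the whole copy lies in the layers with indices from $s_1-1$ to $s_m+1$. There are at most $4k+2$ of these, so the copy is covered by at most $t$ pieces. Pieces are convex, so by part 1 of Lemma~\ref{lem:convex} one of them contains a copy of $\mathcal F(a,\ell)$ in colour $i$. This contradicts (a).

We therefore have $s_m-s_1\geq4k$, and we can choose an integer $s\equiv4i-2\pmod{4k}$ with $s_1\leq s<s_m$. The layers with indices $s-1,s,s+1,s+2$ form a band that opposes $i$. Let $j$ be the largest index with $s_j\leq s$. Then $j<m$, and since $s_{j+1}\leq s_j+2$ we have
$$s-1\leq s_j\leq s<s_{j+1}\leq s+2.$$
Thus $x_j$ and $x_{j+1}$ lie in two different layers of this band. Also, \eqref{eq:block} shows that $B_j\subseteq L_s\cup L_{s+1}$.

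The block $B_j$ is covered by at most $2W^3\leq t$ pieces. By part 2 of Lemma~\ref{lem:convex}, there is a piece $Z$ of our band such that $Z\cap B_j$ contains $\mathcal F(a-1,\ell)$. This copy has colour $i$, so (b) gives
$$\wid(Z)\geq(a-1)b.$$
At least one of $x_j$ and $x_{j+1}$ is not in the same layer as $Z$. Call it $x$, and let $Z'$ be the piece containing it. The point $x$ is a copy of $\mathcal F(1,\ell)$ in colour $i$, so (b) also gives
$$\wid(Z')\geq b.$$
But $x$ is incomparable to the points of $Z\cap B_j$. Part 3 of Lemma~\ref{lem:pivots} now shows that $ab\leq\wid(Z)+\wid(Z')\leq W$, a contradiction.
\end{proof}

We can now describe the colouring, with blue as colour 1 and red as colour 2.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:upper} only the lower bound is needed, and it is trivial if $ab=1$. Let $\ell_1=2$, and let $\ell_W=(20W^3+1)\ell_{W-1}$ for $W\geq2$. We show by induction on $W\geq1$ that, whenever $ab>W$, every poset $\mathcal Q$ of width at most $W$ has a colouring with no blue $\mathcal F(a,\ell_W)$ and no red $\mathcal F(b,\ell_W)$. Taking $W=ab-1$ then proves the theorem.

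If $a>W$ we colour all of $\mathcal Q$ blue, and otherwise if $b>W$ we colour all of it red. This deals with the case $W=1$, and with the cases $a=1$ and $b=1$. So assume that $W,a,b\geq2$, and partition $\mathcal Q$ as in Lemma~\ref{lem:pivots}.

Let $Z$ be a piece and let $v$ be its width, so that $1\leq v\leq W-1$. We colour $Z$ by the induction hypothesis, with $v$ in place of $W$, as follows.
\begin{itemize}
\item If $Z$ lies in a band that opposes blue, we use the pair $(\lfloor v/b\rfloor+1,\ b)$ in place of $(a,b)$.
\item If $Z$ lies in a band that opposes red, we use the pair $(a,\ \lfloor v/a\rfloor+1)$ in place of $(a,b)$.
\end{itemize}
In both cases the product of the two entries exceeds $v$, so the induction hypothesis does apply.

We check the conditions of Lemma~\ref{lem:skip} for blue, with $k=2$ and $\ell=\ell_{W-1}\geq\ell_v$. Since $v<ab$, the first entry of each pair is at most $a$. Hence no piece contains a blue $\mathcal F(a,\ell)$, which is (a). If $Z$ lies in a band that opposes blue and $v<jb$, then the first entry is at most $j$. Hence $Z$ contains no blue $\mathcal F(j,\ell)$, which is (b). The lemma, in which $m=\ell_W$, shows that there is no blue $\mathcal F(a,\ell_W)$. The same argument with the roles of $a$ and $b$ exchanged shows that there is no red $\mathcal F(b,\ell_W)$.
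\end{proof}

\section{Existence of the layers and pivots}

It remains to construct the partition used above. Here is the statement once more.

\begin{restated}
Let $W\geq2$ and let $\mathcal Q$ be a poset of width at most $W$. Then $\mathcal Q$ can be partitioned into layers $L_1,L_2,\dots$, and each layer into at most $W^3$ non-empty pieces, with the following properties:
\begin{enumerate}
\item Let $x\in L_r$ and $y\in L_s$. If $x\leq y$ then $r\leq s$, and if $x$ and $y$ are incomparable then $|r-s|\leq1$.
\item Every piece is convex in $\mathcal Q$ and has width at most $W-1$.
\item If $Z$ and $Z'$ are pieces in different layers, and some point of $Z$ is incomparable to some point of $Z'$, then $\wid(Z)+\wid(Z')\leq W$.
\end{enumerate}
\end{restated}
\begin{proof}
The proof has three steps. We first build the layers. We then give each point a level, and bound the levels of incomparable points. Finally we use two families of pivots to cut each layer into pieces, each of which is no wider than the level of its points.

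Let $D_0=\emptyset$. Suppose that $D_{s-1}\neq\mathcal Q$ has been defined. Let $L_s$ be the set of points outside $D_{s-1}$ that are incomparable to at least one point of $D_{s-1}$. If there are no such points, let $L_s$ consist instead of a single minimal point of $\mathcal Q\setminus D_{s-1}$, and call this layer \textit{exceptional}. Put $D_s=D_{s-1}\cup L_s$, and continue until $\mathcal Q$ is exhausted.

\begin{claim}\label{clm:layers}
Every $D_s$ is a down-set, and property 1 holds.
\end{claim}
\begin{proof}
Assume that $D_{s-1}$ is a down-set. If $L_s$ is exceptional, then clearly $D_s$ is a down-set too. Otherwise let $x\in L_s$, and let $p\in D_{s-1}$ be incomparable to $x$. Consider any $y\leq x$ with $y\notin D_{s-1}$. We cannot have $p\leq y$, as this would give $p\leq x$. We cannot have $y\leq p$, as $D_{s-1}$ is a down-set. So $y$ is incomparable to $p$, and $y\in L_s$. Thus $D_s$ is a down-set.

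This gives the first half of property 1. For the second half, if $x\in L_r$ and a point $y\notin D_r$ is incomparable to $x$, then $y\in L_{r+1}$ by definition.
\end{proof}

For $x\in L_s$ we define
$$d(x)=\wid\{y\in L_s:y\leq x\}\qquad\text{and}\qquad u(x)=\wid\{y\in L_s:y\geq x\}.$$
The \textit{level} of $x$ is $\lambda(x)=\min\{d(x),u(x)\}$.

\begin{claim}\label{clm:levels}
Every point $x$ has $\lambda(x)\leq W-1$. If $x$ and $x'$ are incomparable and lie in different layers, then $\lambda(x)+\lambda(x')\leq W$.
\end{claim}
\begin{proof}
Let $x\in L_s$. If $L_s$ is exceptional, then $\lambda(x)=1\leq W-1$. Otherwise $x$ is incomparable to some $p\in D_{s-1}$. We saw in the proof of Claim~\ref{clm:layers} that $p$ is then incomparable to every $y\in L_s$ with $y\leq x$. Hence $d(x)+1\leq W$.

Now let $x\in L_r$ and $x'\in L_s$ be incomparable, where $r<s$. Choose an antichain $U$ of size $u(x)$ in $\{y\in L_r:y\geq x\}$, and an antichain $V$ of size $d(x')$ in $\{y\in L_s:y\leq x'\}$. Let $y\in U$ and $y'\in V$. We cannot have $y'\leq y$, because $y'$ lies in a later layer than $y$. We cannot have $y\leq y'$, because then $x\leq y\leq y'\leq x'$. So $U\cup V$ is an antichain, and $u(x)+d(x')\leq W$.
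\end{proof}

\begin{claim}\label{clm:pieces}
Each layer can be partitioned into at most $W^3$ non-empty convex pieces so that $\wid(Z)\leq\lambda(x)$ for every piece $Z$ and every $x\in Z$.
\end{claim}
\begin{proof}
Fix a layer $L_s$. For $1\leq p,q\leq W$, let
$$E_{p,q}=\{x\in L_s:d(x)=p,\ u(x)=q\}.$$
These sets partition $L_s$. Suppose that $x\leq y\leq z$ with $x,z\in E_{p,q}$. Then $y\in L_s$ by property 1, and we have $d(x)\leq d(y)\leq d(z)$ and $u(x)\geq u(y)\geq u(z)$. Hence $y\in E_{p,q}$, which shows that $E_{p,q}$ is convex.

If $p\leq q$, we take as pivots the maximal points $T_1,\dots,T_n$ of $E_{p,q}$. They form an antichain, so $n\leq W$. Let $Z_j$ consist of those $x\in E_{p,q}$ for which $T_j$ is the first pivot with $x\leq T_j$. The sets $Z_j$ partition $E_{p,q}$, and $T_j\in Z_j$. Since $Z_j\subseteq\{y\in L_s:y\leq T_j\}$, its width is at most $d(T_j)=p$, which is the level of each of its points.

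To see that $Z_j$ is convex, let $x\leq y\leq z$ with $x,z\in Z_j$. Then $y\in E_{p,q}$ and $y\leq z\leq T_j$. If $y$ were at or below an earlier pivot, then $x$ would be too. So $y\in Z_j$.

If $p>q$, we take as pivots the minimal points $S_1,\dots,S_n$ of $E_{p,q}$, and we let $Z_j$ consist of those $x\in E_{p,q}$ for which $S_j$ is the first pivot with $x\geq S_j$. By the same argument with the order reversed, these are at most $W$ convex sets, each of width at most $u(S_j)=q$. Again this is the level of each of their points.

There are $W^2$ pairs $(p,q)$, so we obtain at most $W^3$ pieces in all.
\end{proof}

Property 1 is Claim~\ref{clm:layers}. Properties 2 and 3 follow by combining Claim~\ref{clm:pieces} with the first and second parts of Claim~\ref{clm:levels}, respectively.
\end{proof}

\section{Proof of the main result}

Lemma~\ref{lem:skip} deals with one colour at a time, and it is unaffected by how the other colours are arranged. So for $k$ colours the only change is the price of a unit of width: for colour $i$ it becomes the product of the widths of all the other forbidden posets.

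\begin{proposition}\label{prop:colour}
Let $k\geq2$. Put $\ell_1=2$, and $\ell_W=\big((8k+4)W^3+1\big)\ell_{W-1}$ for $W\geq2$. Let $W,a_1,\dots,a_k$ be positive integers with $a_1\cdots a_k>W$. Then every poset $\mathcal Q$ of width at most $W$ can be coloured with $1,\dots,k$ so that, for each $i$, there is no copy of $\mathcal F(a_i,\ell_W)$ in colour $i$.
\end{proposition}
\begin{proof}
We use induction on $W$, for all choices of $a_1,\dots,a_k$ at once. If $W=1$, then $\mathcal Q$ is a chain and some $a_i$ is at least 2, so we may give every point the colour $i$.

Now let $W\geq2$. Put $\ell=\ell_{W-1}$ and $b_i=\prod_{r\neq i}a_r$, so that $a_ib_i>W$ for every $i$. Partition $\mathcal Q$ as in Lemma~\ref{lem:pivots}. Let $Z$ be a piece, let $v\leq W-1$ be its width, and let $i$ be the colour opposed by its band. We attach to $Z$ the sequence
$$\big(a_1,\dots,a_{i-1},\ \lfloor v/b_i\rfloor+1,\ a_{i+1},\dots,a_k\big).$$
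The product of its entries is $(\lfloor v/b_i\rfloor+1)b_i>v$. We may therefore colour $Z$ by the induction hypothesis, applied with this sequence and with $v$ in place of $W$. Doing so for every piece gives a colouring of $\mathcal Q$.

Fix any colour $i$. Every piece has width less than $a_ib_i$, so the $i^{\text{th}}$ entry of every attached sequence is at most $a_i$. Since $\ell_v\leq\ell$ for all $v\leq W-1$, no piece contains $\mathcal F(a_i,\ell)$ in colour $i$. If $a_i=1$, this says that the colour $i$ is not used at all, and we are done.

If $a_i\geq2$, we have just verified condition (a) of Lemma~\ref{lem:skip}, with $a=a_i$ and $b=b_i$. For (b), consider a piece of width $v<jb_i$ in a band that opposes $i$. The $i^{\text{th}}$ entry of its sequence is $\lfloor v/b_i\rfloor+1\leq j$, so it contains no $\mathcal F(j,\ell)$ in colour $i$. The lemma, in which $m=\ell_W$, now shows that $\mathcal Q$ contains no $\mathcal F(a_i,\ell_W)$ in colour $i$.
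\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. The lower bound is trivial if every $w_i$ is 1, so suppose that $W=w_1\cdots w_k-1$ is positive. The posets $\mathcal F(w_1,\ell_W),\dots,\mathcal F(w_k,\ell_W)$ have widths $w_1,\dots,w_k$, and by Proposition~\ref{prop:colour} they have no host of width at most $W$. Hence $f(w_1,\dots,w_k)\geq W+1=w_1\cdots w_k$.
\end{proof}

We close this section with the application to permutations. Recall that a sequence of distinct numbers \textit{contains} a permutation $\pi$ if it has a subsequence whose terms are in the same relative order as those of $\pi$.

\begin{corollary}\label{cor:perm}
For all $k,w\geq2$ there is a permutation $\pi$, whose longest decreasing subsequence has length $w$, with the following property. Every permutation with no decreasing subsequence of length $w^k$ can be partitioned into $k$ subsequences, none of which contains $\pi$.
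\end{corollary}
\begin{proof}
A permutation $\sigma$ defines a poset on its positions, in which $r$ is below $s$ if $r<s$ and $\sigma(r)<\sigma(s)$. The antichains are the decreasing subsequences. If $\sigma$ contains $\pi$, then the poset of $\sigma$ contains the poset of $\pi$. By Proposition~\ref{prop:colour}, it is therefore enough to show that each $\mathcal F(a,\ell)$ is the poset of a permutation, that is, the intersection of two linear orders.

This is clear for $a=1$. For $a\geq2$, arrange the terms of $\mathcal F(a,\ell)$ in the two orders
$$B_1,x_1,B_2,x_2,\dots,B_{\ell-1},x_{\ell-1},x_\ell\qquad\text{and}\qquad x_1,x_2,B_1,x_3,B_2,\dots,x_\ell,B_{\ell-1}.$$
Two consecutive terms of the defining list are swapped in exactly one of these, and no other pair is swapped in either. Within each block, list the copies of $\mathcal F(a-1,\ell)$ from bottom to top in both orders, and within each copy use the two orders given by induction. The intersection of the resulting linear orders is $\mathcal F(a,\ell)$.
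\end{proof}

The number $w^k$ cannot be increased for any choice of $\pi$, since the substitution in Lemma~\ref{lem:upper} can be carried out with permutations.

\section{Limitations and open questions}

Although Theorem~\ref{thm:main} is exact, the posets that witness it are large. The definition gives $|\mathcal F(a,\ell)|\leq\ell^2|\mathcal F(a-1,\ell)|$, and for two colours and $W=w^2-1$ we have $\log\ell_W=O(w^2\log w)$. Our example of width $w$ therefore has at most $\exp(O(w^3\log w))$ points. The length is lost in Lemma~\ref{lem:convex}, which is applied once for each unit of width of the host. We do not know whether this is a feature of the problem or only of the proof.

\begin{question}
Is there a constant $C$ such that, for every $w\geq2$, some poset $\mathcal P$ of width $w$ with at most $w^C$ points has the property that every host for $\mathcal P,\mathcal P$ has width at least $w^2/C$?
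\end{question}

The shape of our posets also matters. In Lemma~\ref{lem:skip} it is essential that the two comparable points $x_j$ and $x_{j+1}$ are both incomparable to the whole block $B_j$, as this is what places a part of $B_j$ and one of the two points in different layers. An \textit{interval order} is a poset with no pair of mutually incomparable two-point chains, so this configuration is not available there.

\begin{question}
Is there a constant $C$ such that, for every interval order $\mathcal P$ of width $w$, there is a host for $\mathcal P,\mathcal P$ of width at most $Cw$?
\end{question}

Finally, the argument gives nothing new for $R(Q_n,Q_n)$. It needs the forbidden poset to be very long compared with the width of the host, whereas $Q_n$ has height only $n+1$ and its hosts have exponential width.

\end{document}
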